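# A short proof of hypercontractivity for stochastic Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved that a class of degenerate diffusions, in finite and infinite dimension, has a hypercontractive and eventually compact semigroup that converges exponentially in entropy. We give a short proof of these results, and of his underlying abstract criterion, under the original hypotheses. One choice of test function in the Harnack inequality bounds the distance of the semigroup from equilibrium pointwise. Uniqueness, compactness, $L^2$ decay and hypercontractivity can all be read off from this bound.

## 1. The theorems and what is new

Markov semigroups are given by transition kernels. For an invariant probability measure $\mu$, we write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and $\operatorname{Ent}f=\mu(f\log f)$ for a probability density $f$. We also write $\mu$ for the operator $f\mapsto\mu(f)$.

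**Theorem A** ([W, Theorem 2.1]). *Let $P_t$ be a Markov semigroup on a measurable space $E$ with an invariant probability measure $\mu$. Let $\rho:E\times E\to[0,\infty)$ be measurable, and let $0\le\phi(t)\to0$ as $t\to\infty$. Assume:*

* *(i) For some $t_0,c_0>0$, all $x,y\in E$ and all bounded measurable $f$,*
$$(P_{t_0}f(x))^2\le e^{c_0\rho(x,y)^2}P_{t_0}f^2(y).$$
* *(ii) For all $x,y$ there is a coupling $(U_t,V_t)$ of the processes started at $x$ and $y$ with $\rho(U_t,V_t)\le\phi(t)\rho(x,y)$.*
* *(iii) $J:=(\mu\times\mu)(e^{\varepsilon\rho^2})<\infty$ for some $\varepsilon>0$.*

*Then:*

* *(a) $\mu$ is the only invariant probability measure.*
* *(b) $P_t$ is compact on $L^2(\mu)$ for all large $t$.*
* *(c) $\|P_t\|_{2\to4}=1$ for all large $t$.*
* *(d) There are $c,\gamma>0$ such that, for all $t\ge0$,*
$$\operatorname{Ent}P_tf\le ce^{-\gamma t}\operatorname{Ent}f,\qquad \|P_tf-\mu(f)\|_2\le ce^{-\gamma t}\|f-\mu(f)\|_2,$$
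*for all probability densities $f$ and all $f\in L^2(\mu)$, respectively.*

Now let $H=H_1\times H_2$ be a product of nonzero separable Hilbert spaces, and consider
$$dX_t=(AX_t+BY_t-L_1X_t)\,dt,\qquad dY_t=(Z(X_t,Y_t)-L_2Y_t)\,dt+\sigma\,dW_t.\tag{1}$$
Here $A,B,\sigma$ are bounded operators, $\sigma$ is invertible, $Z:H\to H_2$ is Lipschitz, and $W$ is a cylindrical Brownian motion on $H_2$. Put $Q_t=\int_0^te^{sA}BB^*e^{sA^*}ds$. Wang's two sets of hypotheses are as follows. In both, $z,z'\in H$ are arbitrary and $(x,y)=z-z'$.

**(F) Finite dimension.** $H_1=\mathbb R^m$, $H_2=\mathbb R^d$, $L_1=L_2=0$, and $\operatorname{rank}[B,AB,\dots,A^{m-1}B]=m$. For some $r,\theta>0$ and $|r_0|<\|B\|^{-1}$,
$$\langle r^2x+rr_0By,\,Ax+By\rangle+\langle Z(z)-Z(z'),\,y+rr_0B^*x\rangle\le-\theta(|x|^2+|y|^2).$$

**(I) Infinite dimension.**

* $L_1,L_2$ are positive self-adjoint operators with $BL_2=L_1B$ and $AL_1=L_1A$.
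* $L_2$ has an eigenbasis with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, and $\sum_i\lambda_i^{-1}<\infty$.
* $Q_t$ is invertible for all $t>0$.
* For some $\delta\ge0$ and $K_1,K_2>0$ we have $L_1-A\ge\lambda_1-\delta$, $\;|Z(z)-Z(z')|\le K_1|x|+K_2|y|$, and
$$\lambda_1>\lambda':=\tfrac12\Big(\delta+K_2+\sqrt{(K_2-\delta)^2+4K_1\|B\|}\Big).$$

**Theorem B** ([W, Theorems 3.1 and 4.1]). *Under (F) or (I), the semigroup of (1) has an invariant probability measure $\mu$ with $\mu(e^{\varepsilon|\cdot|^2})<\infty$ for some $\varepsilon>0$, and (a)–(d) hold.*

### Previous proofs

The simplest earlier proof that I know in this generality is Wang's. For Theorem A he proceeds as follows.

1. He shows that $\|P_t\|_{2\to4}^4<2$ for large $t$.
2. He proves that such a bound forces a spectral gap, using a calculation from [W04].
3. He passes to a high power of $P_t$ to bring the norm down to $1$.
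4. He obtains (d) by Riesz–Thorin interpolation and differentiation in the exponent.
5. He takes uniqueness and the existence of densities from [WY], and compactness from Wu's theory of uniformly integrable operators [Wu].

For Theorem B he treats (F) and (I) separately, in seven lemmas. Under (F), the measure $\mu$ comes from an exponential Lyapunov function and tightness. Under (I), it comes from an exponential supermartingale, a moment bound uniform in time, and a Wasserstein Cauchy argument.

Later applications, such as [BWY2], quote Theorem A. Other work concerns different finite-dimensional settings and does not contain Theorems A or B:

* Monmarché [M] derives a log-Sobolev inequality for $\mu$, with the full gradient, from pathwise contraction.
* Huang, Kopfer, Monmarché and Ren [HKMR] treat kinetic equations that are dissipative only at large distances. They combine hyperboundedness with a separate hypocoercive $L^2$ estimate.
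* Li and Lu [LL] obtain hypercontractivity on the sharp time scale for Langevin dynamics with a convex potential, through a space-time log-Sobolev inequality.

### What is new

The contribution is a simpler proof, based on two changes.

**We estimate $P_t-\mu$ instead of $P_t$.** The one-line inequality (4) below makes the spectral gap theorem, the passage to high powers and the results of [W04], [WY] and [Wu] unnecessary. One application of Jensen's inequality replaces interpolation. We also get a bound that is not in [W]: whenever $c_0\phi(t)^2\le\varepsilon/2$,
$$\max\Big\{\|P_{t_0+t}-\mu\|_{\mathrm{HS}}^2,\ \|P_{t_0+t}-\mu\|_{2\to4}^2\Big\}\le\frac{2c_0\sqrt J}{\varepsilon}\,\phi(t)^2,\tag{2}$$
where HS denotes the Hilbert–Schmidt norm on $L^2(\mu)$. So convergence in both norms occurs at the rate of the coupling.

**We deduce the existence and the Gaussian tail of $\mu$ from the contraction.** A single geometric series gives both, in finite and infinite dimension alike, and replaces both constructions above.

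The contraction and steering calculations (Steps 1 and 3 of Section 3) are those of [W]; see also [GW]. We prove them in full, doing the steering once for both cases. No result of [W] is assumed. Besides elementary inequalities, we use only well-posedness of Lipschitz stochastic equations and the theorems of Girsanov and Fernique [DZ].

## 2. Proof of Theorem A

Write $P=P_{t_0+t}$ and $a=c_0\phi(t)^2$, with $t$ so large that $a\le\varepsilon/2$. By (i) and (ii), for bounded $f$,
$$(Pf(x))^2\le\mathbb E\big[(P_{t_0}f(U_t))^2\big]\le e^{a\rho(x,y)^2}\,\mathbb E\big[P_{t_0}f^2(V_t)\big]=e^{a\rho(x,y)^2}Pf^2(y).$$
Divide by the exponential and integrate in $y$. This gives the standard bound (compare [W97, DRW])
$$(Pf(x))^2\le\kappa(x)\,\mu(f^2),\qquad \kappa(x):=\Big(\int e^{-a\rho(x,y)^2}\mu(dy)\Big)^{-1}\in[1,\infty).\tag{3}$$
By monotone convergence applied to $|f|$, it holds for every $x$ and every $f\in L^2(\mu)$.

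**The key inequality.** Let $u_1,\dots,u_n$ be orthonormal in $L^2(\mu)$ with mean zero. Fix $x$ and take
$$f=1+\sum_iPu_i(x)\,u_i.$$
Both $Pf(x)$ and $\mu(f^2)$ equal $1+\sum_i(Pu_i(x))^2$. So (3) says that
$$\boxed{\ \sum_i(Pu_i(x))^2\le\kappa(x)-1.\ }\tag{4}$$
In particular, the case $n=1$ gives
$$(Pf(x)-\mu(f))^2\le(\kappa(x)-1)\,\|f-\mu(f)\|_2^2,\qquad f\in L^2(\mu).\tag{5}$$

The function $\kappa-1$ is small. Indeed, by Jensen's inequality and convexity in $a\in[0,\varepsilon/2]$,
$$\kappa(x)-1\le\int\big(e^{a\rho(x,y)^2}-1\big)\mu(dy)\le\frac{2a}{\varepsilon}\int e^{\varepsilon\rho(x,y)^2/2}\mu(dy).$$
Hence $\|\kappa-1\|_1\le\|\kappa-1\|_2\le2a\sqrt J/\varepsilon$. Integrating (4) and the square of (5) now gives the two bounds in (2).

**(a)** By dominated convergence, $\kappa(x)\to1$ for every $x$ as $t\to\infty$. So (5) gives $P_tf\to\mu(f)$ pointwise for bounded $f$. Any invariant probability measure $\nu$ therefore satisfies $\nu(f)=\nu(P_tf)\to\mu(f)$.

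**(b)** By (2), $P$ is a Hilbert–Schmidt operator.

**(c)** By (2), $\|P-\mu\|_{2\to4}\le\frac12$ for all large $t$. Put $b=\mu(f)$, $v=\|f-b\|_2$ and $g=Pf-b$, so that $\mu(g)=0$ and $\|g\|_2\le\|g\|_4\le v/2$. Expand $(b+g)^4$ and use $4bg^3\le2b^2g^2+2g^4$:
$$\|Pf\|_4^4\le b^4+8b^2\mu(g^2)+3\mu(g^4)\le(b^2+v^2)^2=\|f\|_2^4.$$
Constants give equality.

**(d)** Fix $P=P_T$ as in (c). Let $f$ be a density of finite entropy, and put $g=Pf$. The probability measure $\pi(dx,dy)=\mu(dx)P(x,dy)f(y)$ has marginals $g\mu$ and $f\mu$. By Jensen's inequality, Hölder's inequality and (c),
$$\tfrac34\operatorname{Ent}g-\tfrac12\operatorname{Ent}f=\int\log\frac{g(x)^{3/4}}{f(y)^{1/2}}\,d\pi\le\log\mu\big(g^{3/4}P\sqrt f\big)\le\log\|P\sqrt f\|_4\le0.$$
Thus $P_T$ multiplies $\operatorname{Ent}f$ by at most $\frac23$. By the choice of $T$, it multiplies $\|f-\mu(f)\|_2$ by at most $\frac12$. By Jensen's inequality, no $P_s$ increases either quantity. This proves (d) with $c=\frac32$ and $\gamma=T^{-1}\log\frac32$. ∎

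*Credit.* Inequality (4) is a form of the chi-square identity $\|p-1\|_2^2=\|p\|_2^2-1$ for a density $p$, familiar from Markov chain mixing. A related two-point estimate is used for functional equations in [BWY1], where hyperboundedness and compactness are proved separately. Expanding the fourth power about the mean goes back to Glimm [G] and is also used in [W]. The link between hypercontractivity and entropy contraction goes back to Ahlswede and Gács [AG].

## 3. Proof of Theorem B

Put
$$S_t(x,y)=(e^{-tL_1}x,\,e^{-tL_2}y),\qquad M(x,y)=(Ax+By,\,0).$$
In both cases $S_t$ is a contraction semigroup that commutes with $M$; under (F) it is the identity. The mild form of (1), for $U=(X,Y)$, is
$$U_t=S_tU_0+\int_0^tS_{t-s}\big[MU_s+(0,Z(U_s))\big]ds+\xi_t,\qquad \xi_t=\Big(0,\int_0^te^{-(t-s)L_2}\sigma\,dW_s\Big).\tag{6}$$
The process $\xi$ is Gaussian, and $\sup_{t\le1}\mathbb E|\xi_t|^2<\infty$. Under (I), this supremum is at most $\|\sigma\|^2\sum_i(2\lambda_i)^{-1}$. Picard iteration for $U-\xi$ gives a unique solution, which is a measurable function of $U_0$ and the noise.

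We construct $\mu$ and check (i)–(iii) for $\rho(z,z')=|z-z'|$. The letter $c$ denotes constants that depend only on the coefficients.

### Step 1. Contraction

*There are $C,\lambda>0$ such that any two solutions driven by the same noise satisfy*
$$|U_t-U_t'|\le Ce^{-\lambda t}|U_0-U_0'|.\tag{7}$$

The noise cancels in the difference $(x_t,y_t)=U_t-U_t'$.

Under (F), the quadratic form $N(x,y)=r^2|x|^2+2rr_0\langle x,By\rangle+|y|^2$ is positive definite. The hypothesis says that $\frac{d}{dt}N(x_t,y_t)\le-2\theta(|x_t|^2+|y_t|^2)$, which gives (7).

Under (I), we have $B\ne0$, and $\lambda'$ is the larger root of $(\lambda'-\delta)(\lambda'-K_2)=K_1\|B\|$. So $\alpha=(\lambda'-K_2)/\|B\|$ is positive, and
$$\alpha\delta+K_1=\lambda'\alpha,\qquad\alpha\|B\|+K_2=\lambda'.$$
The semigroups generated by $A-L_1-\delta$ and by $-L_2$ have norm at most $e^{-\lambda_1t}$. By variation of constants, $u(t)=e^{\lambda_1t}(\alpha|x_t|+|y_t|)$ satisfies
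$$u(t)\le u(0)+\int_0^te^{\lambda_1s}\Big[\alpha\big(\delta|x_s|+\|B\||y_s|\big)+K_1|x_s|+K_2|y_s|\Big]ds=u(0)+\lambda'\int_0^tu(s)\,ds.$$
Gronwall's lemma gives (7) with $\lambda=\lambda_1-\lambda'$. This proves (ii).

### Step 2. The invariant measure and its Gaussian tail

Let $U_0=0$. Gronwall's lemma, applied to $U-\xi$ in (6), gives
$$|U_1|\le c\big(1+|\xi_1|+\|\xi\|_{L^2(0,1;H)}\big).$$
Fernique's theorem states that a Gaussian vector $\Gamma$ in a separable Hilbert space has $\mathbb Ee^{\beta|\Gamma|^2}<\infty$ for some $\beta>0$. Applying it to $(\xi_1,\xi)\in H\times L^2(0,1;H)$, we find $\beta>0$ with $\mathbb Ee^{\beta|U_1|^2}<\infty$.

We now use the classical device of starting in the remote past (see [DF]). Extend $W$ to negative times, and let $U^n$ be the solution started from $0$ at time $-n$. At time $-n$, the distance between $U^{n+1}$ and $U^n$ is $\eta_n=|U^{n+1}_{-n}|$, which has the law of $|U_1|$. With $q=e^{-\lambda}$, (7) gives
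$$|U_0^{n+1}-U_0^n|\le Cq^n\eta_n.$$
Hence $U_0^n$ converges almost surely to a limit $\zeta$ with $|\zeta|\le C\sum_{n\ge0}q^n\eta_n$. Let $\mu$ be the law of $\zeta$, and put $\varepsilon=\beta(1-q)^2/C^2$. Jensen's inequality for the weights $(1-q)q^n$ gives
$$\mu(e^{\varepsilon|\cdot|^2})\le\sum_{n\ge0}(1-q)q^n\,\mathbb Ee^{\beta\eta_n^2}=\mathbb Ee^{\beta|U_1|^2}<\infty.$$
This is the asserted moment bound. It implies (iii), with $\varepsilon/2$ in place of $\varepsilon$.

To see that $\mu$ is invariant, let $f$ be bounded and Lipschitz. Then $P_nf(0)=\mathbb Ef(U_0^n)\to\mu(f)$. By (7), $P_nf\to\mu(f)$ at every point, and $P_tf$ is again bounded and Lipschitz. Therefore
$$\mu(P_tf)=\lim_nP_nP_tf(0)=\lim_nP_tP_nf(0)=\mu(f).$$

### Step 3. The Harnack inequality

The operator $Q_{1/2}$ is invertible. Under (I) this is assumed. Under (F), $Q_{1/2}v=0$ forces $B^*e^{sA^*}v=0$ on $[0,\frac12]$; differentiating at $0$ and using the rank condition gives $v=0$. It follows that
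$$G:=\int_0^1s(1-s)e^{sA}BB^*e^{sA^*}ds\ \ge\ \tfrac3{16}\,e^{A/4}Q_{1/2}\,e^{A^*/4}$$
is invertible too.

Given $h=(h_1,h_2)\in H$, define
$$v=G^{-1}\Big(e^Ah_1+\int_0^1se^{sA}Bh_2\,ds\Big),\qquad y_t=(1-t)h_2-t(1-t)B^*e^{(1-t)A^*}v,$$
and solve $\dot x_t=Ax_t+By_t$ with $x_0=h_1$. Then $y_0=h_2$, $y_1=0$, and
$$x_1=e^Ah_1+\int_0^1e^{sA}By_{1-s}\,ds=0.$$
So $w_t=S_t(x_t,y_t)$ goes from $w_0=h$ to $w_1=0$, and $|w_t|+|\dot y_t|\le c|h|$ on $[0,1]$. Since $S_t$ commutes with $M$,
$$w_t=S_th+\int_0^tS_{t-s}\big[Mw_s+(0,e^{-sL_2}\dot y_s)\big]ds.\tag{8}$$

Let $U$ start at $z$. Adding (6) and (8) shows that $U+w$ solves (6) from $z+h$, driven by $\bar W_t=W_t+\int_0^t\psi_s\,ds$, where
$$\psi_s=\sigma^{-1}\big[e^{-sL_2}\dot y_s+Z(U_s)-Z(U_s+w_s)\big],\qquad|\psi_s|\le c|h|.$$
Since $\psi$ is bounded, Girsanov's theorem says that $\bar W$ is a cylindrical Brownian motion on $[0,1]$ under $R\,d\mathbb P$, where
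$$R=\exp\Big(-\int_0^1\langle\psi_s,dW_s\rangle-\tfrac12\int_0^1|\psi_s|^2ds\Big).$$
Also $\mathbb ER^2\le e^{c^2|h|^2}$, because $R^2\exp(-\int_0^1|\psi_s|^2ds)$ is the Girsanov density for $2\psi$ and so has mean one. As $w_1=0$, the Cauchy–Schwarz inequality gives
$$(P_1f(z+h))^2=\big(\mathbb E[Rf(U_1)]\big)^2\le e^{c^2|h|^2}P_1f^2(z).$$
This is (i). Theorem A now gives (a)–(d), as well as (2) with $\phi(t)=Ce^{-\lambda t}$. ∎
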